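\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\cls[1]{\mathsf{#1}}
\newcommand\aH{\overline H}
\newcommand\nul{\varnothing}
\DeclareMathOperator\CV{CV}
\DeclareMathOperator\mix{mix}

\title{A P-complete circuit value problem without copying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean gate with several outputs is adjacency-preserving if flipping one input flips at most one output. When every
wire can be used only once, these are exactly the gates that cannot duplicate a bit. Mayr and Subramanian conjectured
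that the complexity classes obtained by limiting fanout differ from $\cls P$ and are incomparable with $\cls{NC}$. We
prove that this fails for adjacency-preserving gates: fanout-free circuits over one such gate, with three inputs and four
outputs, simulate arbitrary Boolean circuits with polynomial overhead. The circuit value and network stability problems
for this gate are $\cls P$-complete under logspace reductions. The narrower case of scatter-free gates, which includes
comparators, remains open.
\end{abstract}

\section{Introduction}

Boolean circuits differ from formulas by \emph{fanout}: a value that has been computed once can be used many times. In
order to study this resource separately, Mayr and Subramanian~\cite{ms,sub} considered circuits in which every wire is
read at most once, while gates may have several outputs. Fanout then becomes a property of the basis~$\Omega$, which may or
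may not be able to simulate the gate $x\mapsto(x,x)$. If it is able to, the circuit value problem $\CV(\Omega)$ is well
understood: there are seven cases, each of them in $\cls{NC}$ or $\cls P$-complete.

The bases that cannot copy are those whose gates are \emph{adjacency-preserving}, that is, nonexpansive in the Hamming
metric. The best known example is the comparator $(a,b)\mapsto(a\land b,a\lor b)$. Its circuit value problem defines the
class~$\cls{CC}$, whose complete problems include lexicographically first maximal matching and versions of stable
marriage. The comparator also has the stronger property of being \emph{scatter-free}: none of its restrictions has more
nonconstant outputs than inputs. For scatter-free bases, Mayr and Subramanian gave a parallel evaluation algorithm running in
time about the square root of the circuit size. They conjectured that the new classes arising from limited fanout
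are different from~$\cls P$, and incomparable with~$\cls{NC}$.

Feder~\cite{feder92,feder95} developed a structure theory for networks of adjacency-preserving gates, and showed that
their stable configurations can be found in polynomial time even when the network has cycles. He also proved
$\cls{NL}\subseteq\cls{CC}$ (see \cite{ms,cfl}). Cook, Filmus, and L\^e~\cite{cfl} supported the conjecture for~$\cls{CC}$ by
oracle separations, and pointed out that nonmonotone bases without copying have not been classified.
Komarath, Sarma, and Sunil~\cite{kss} obtained all of~$\cls P$ from comparators by replacing bits with elements of a
nondistributive lattice. In the Boolean setting, we know of no published adjacency-preserving basis whose circuit value
problem has been shown hard even for~$\cls{NC}^2$.

We show here that the inability to copy need not cost any computational power. Consider the adjacency-preserving gate
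\begin{equation}\label{eq:G}
G(a,b,c)=(a\lor b\lor c,\ a\land b\land\neg c,\ a\land\neg b\land c,\ \neg a\land b\land c).
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that \emph{every Boolean circuit can be converted in logarithmic space to an
equivalent fanout-free circuit over~$G$}. As for formulas and comparator circuits, an input variable may occur
many times, but no computed value is ever duplicated. Thus $\CV(G)$ is $\cls P$-complete, and both parts of the
conjecture are false for adjacency-preserving bases. Among adjacency-preserving gates with at most three inputs, the
same holds for every gate that is not scatter-free. We do not settle the conjecture for scatter-free bases, and in
particular for~$\cls{CC}$.

The proof builds the circuit only at the very end. Until then, we work with formal sums of wires, preordered by
declaring that the inputs of a gate are worth at least as much as its outputs. This is a variant of the ordered monoid of columns that
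Je\v r\'abek~\cite{jer} associates with a class of multiple-output operations. Cancelling a term from both sides of an
inequality corresponds to borrowing a wire and returning it; this is shown in~\cite{jer} for constant ancillas, and it is how
Robere and Zuiddam~\cite{rz} obtain catalytic circuits from sums of gate inequalities. The inequality
expressed by~$G$ is the \emph{monogamy of mutual information} of Hayden, Headrick, and Maloney~\cite{hhm}; the
connection between such inequalities and nonexpansive maps of cubes is due to Bao et al.~\cite{bao}.

From this inequality we derive a small calculus resembling that of conditional entropy. We use it to show that every
node of a given circuit is worth only polynomially many occurrences of the inputs. The obvious bound doubles at each
gate, and we avoid this by keeping a hash of the whole computation. (Kalai, Raz, and Rothblum~\cite{krr} use a redundant
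encoding of the computation against a similar doubling in no-signalling proofs.) The main difficulty is to find a hash
family that has polynomial size and polynomially small error, \emph{and} whose analysis can be carried out in our calculus. We
construct one by equipping each node of a Wegman--Carter tree~\cite{wc} with a stack, and letting all levels of the tree
read the same random string with different delays.

Section~\ref{sec:examples} illustrates the accounting on small examples, and Section~\ref{sec:prelim} fixes the model and
notation. We develop the calculus in Section~\ref{sec:calculus}, and construct the hash family in Section~\ref{sec:hash}. The
simulation is assembled in Section~\ref{sec:simulation}. Section~\ref{sec:other} deals with other gates and with
stability, and Section~\ref{sec:conclusion} states what remains open.

\section{Small examples}\label{sec:examples}

Run a circuit of adjacency-preserving gates on two inputs $x$ and~$x'$, one gate at a time, and count the wires not yet
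consumed on which the two runs differ. This number never increases. Since it is only polynomial at the start, a long
computation must lose very little of it in a typical step. The following examples indicate how this can be arranged.

\begin{Exm}\label{exm:G}
The gate $G$ maps all four inputs of odd weight to~$1000$, and
\[000\mapsto0000,\qquad110\mapsto1100,\qquad101\mapsto1010,\qquad011\mapsto1001.\]
These four images are the neighbours of~$1000$, hence $G$ is adjacency-preserving. The first two outputs of $G(a,b,0)$ are
$a\lor b$ and $a\land b$, and the second output of $G(1,1,c)$ is~$\neg c$. Thus every Boolean formula is, up to a constant
factor in size, a fanout-free circuit over~$G$.

If we negate the first output, $G$ converts a codeword $(a,b,a\oplus b)$ to the \emph{one-hot} encoding of the pair $(a,b)$,
which has one wire for each possible value. Distinct codewords have distance~$2$ in both encodings, so nothing is lost.
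\end{Exm}

\begin{Exm}\label{exm:catalyst}
Let $A,B,C,D$ be disjoint sets of inputs, and write $[AB]$ for a wire that tells whether the input lies in $A\cup B$,
and so on. Two applications of~$G$ perform the conversions
\begin{align*}
[AB]+[AC]+[BC]&\to[A]+[B]+[C]+[ABC],\\
[ABC]+[AD]+[BCD]&\to[A]+[BC]+[D]+[ABCD].
\end{align*}
Adding them formally and cancelling, we obtain
\[[AB]+[AC]+[AD]+[BCD]\to2[A]+[B]+[C]+[D]+[ABCD].\]
In order to execute this we need an additional wire~$[BC]$, but we get it back afterwards. Such a \emph{catalyst}
has to be computed only once, however many times we repeat the conversion.
\end{Exm}

\begin{Exm}\label{exm:hash}
Suppose that for each member of a family of hash functions, we hold the one-hot encoding of the hash of the first $j$
node values of a circuit, inputs included. If collisions have probability at most~$\varepsilon$, then for $x\ne x'$,
the average distance per hash function lies between $2-2\varepsilon$ and~$2$, regardless of~$j$. Distances are
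therefore no obstacle to passing from $j$ to $j+1$ with a relative loss of about~$\varepsilon$. Our task is to achieve this
with a single fixed gate.
\end{Exm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fanout-free circuits}

A \emph{gate} is a function $f\colon\{0,1\}^k\to\{0,1\}^m$, and a \emph{basis} is a finite set of gates. A
\emph{fanout-free circuit} over a basis~$\Omega$ is an acyclic network of gates from~$\Omega$ in which every wire starts at a
gate output or at a source, and enters at most one gate input. Each gate output and each source starts just one wire. A
source is labelled by a constant or by a variable, and several sources may have the same label. One wire is designated
as the output, and the other unused wires are discarded. The problem $\CV(\Omega)$ asks for the output of a given circuit whose sources are all
constants.

A gate is \emph{adjacency-preserving} if inputs at Hamming distance~$1$ have images at distance at most~$1$. It is
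\emph{scatter-free} if, whenever we fix some of its inputs (possibly none) to constants, the number of nonconstant outputs
is at most the number of remaining inputs.

\subsection{Forms and events}

Until the end of Section~\ref{sec:simulation}, we consider an ordinary Boolean circuit~$\Gamma$ with nodes $0,\dots,s-1$.
The nodes $j<n$ are the inputs~$x_j$, where $n\ge1$, and each node $j\ge n$ is the NAND of two nodes $j',j''<j$. By
padding, we may assume $s=2^\ell$ with $\ell\ge1$. ``Polynomial'' means $s^{O(1)}$, and ``logspace'' means space
$O(\ell)$. All implied constants are absolute.

Let $\F$ be the field with $q=32$ elements. For $x\in\{0,1\}^n$, let $g(x)\in\{0,1\}^s\subseteq\F^s$ be the vector of values of all
nodes, so that $g_j=1+g_{j'}g_{j''}$ for $j\ge n$. A \emph{form} is a linear map $\F^s\to\F$, and $y_j$ denotes the $j$th
coordinate form. A \emph{view} is a list of $O(\ell)$ forms. We denote concatenation of lists by commas, and an initial
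segment $(z_0,\dots,z_{m-1})$ by~$z_{<m}$. The \emph{cells} of a view~$Z$ are the sets $\{y\in\F^s:Z(y)=z\}$; there are
polynomially many of them.

An \emph{event} is a set
\begin{equation}\label{eq:event}
E=\{y\in\F^s:Z(y)=z,\ (a(y),b(y))\in S\},
\end{equation}
where $Z$ is a view, $a$ and~$b$ are forms, and $S\subseteq\F^2$. It is described by listing $z$, $S$, and the coefficients
of the forms. A wire \emph{carries}~$E$ if for every input~$x$, it has value~$1$ exactly when $g(x)\in E$.

\begin{Lem}\label{lem:events}
\leavevmode
\begin{enumerate}
\item Equality of two events, as subsets of~$\F^s$, is decidable in logspace.
\item If the forms describing $E$ involve only $y_0,\dots,y_j$, we can construct in logspace a Boolean formula in
$g_0(x),\dots,g_j(x)$ that expresses $g(x)\in E$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Let $f_0,\dots,f_{r-1}$ be all the forms in the two descriptions, so that $r=O(\ell)$. Membership of $y$ in
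either event depends only on $w=(f_i(y))_{i<r}$. A vector $w\in\F^r$ arises from some~$y$ iff $\sum_ic_iw_i=0$ for every
$c\in\F^r$ such that $\sum_ic_if_i=0$. Since $w$ and~$c$ take $O(\ell)$ bits, we can try all of them.

(ii): As $\F$ has characteristic~$2$, each of the five bits of the value of a form on a $0$--$1$ vector is the parity of some
of its coordinates. Thus $g(x)\in E$ is a conjunction of $O(\ell)$ parity conditions and one Boolean function of ten
parities. Each parity has an explicit formula of size~$O(s^2)$.
\end{proof}

\section{Inequalities between wires}\label{sec:calculus}

\subsection{Moves and certificates}

\begin{Def}\label{def:moves}
Let $M$ be the vector space over~$\Q$ with a basis element $[E]$ for each event $E\ne\nul,\F^s$, and put
$[\nul]=[\F^s]=0$. A \emph{move} is an expression of one of the following kinds, where all sets in brackets are
events:
\begin{itemize}
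\item[(M1)] $[A\cup B]+[A\cup C]+[B\cup C]\to[A\cup B\cup C]+[A]+[B]+[C]$, for pairwise disjoint $A,B,C$.
\item[(M2)] $[A]+[B]\to[A\cup B]$, for disjoint $A,B$.
\item[(M3)] $[A]\to[B]$, provided $g^{-1}(A)=g^{-1}(B)$.
\item[(M4)] $[A]\to0$.
\end{itemize}
The \emph{balance} of a move is its left-hand side minus its right-hand side, as an element of~$M$.
\end{Def}

Every move can be \emph{executed}: from wires carrying the events on the left, we obtain wires carrying the events on the
right, using at most one gate~$G$. This follows from Example~\ref{exm:G} for (M1) and~(M2), while (M3) leaves the wire as it is,
and (M4) discards it. Wires carrying $\nul$ and~$\F^s$ are constants, which we may create and discard freely.

\begin{Def}\label{def:cert}
A \emph{certificate} of an inequality $\alpha\preceq\beta$, where $\alpha,\beta\in M$, consists of a power of two~$d$, written in unary,
and a list of moves whose balances sum to $d(\beta-\alpha)$.

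Each inequality below belongs to a family indexed by~$\Gamma$ and by parameters such as indices and views. By asserting
$\alpha\preceq\beta$, we mean that \emph{a certificate can be computed from these data in logspace}. In particular, $d$ and
the number of moves are polynomial.
\end{Def}

An inequality depends only on $\beta-\alpha$, so terms can be moved across it or cancelled. By~(M4), we have
$0\preceq[E]$ for every event~$E$. The next lemma tells us how inequalities may be combined without losing efficiency.

\begin{Lem}\label{lem:combine}
\leavevmode
\begin{enumerate}
\item Suppose that $\alpha_i\preceq\beta_i$ for polynomially many~$i$, uniformly in~$i$, and that $c_i\ge0$ are dyadic rationals with $O(\ell)$
binary digits, computable in logspace. Then $\sum_ic_i\alpha_i\preceq\sum_ic_i\beta_i$. In particular, $\preceq$ is transitive
along uniform chains of polynomial length.
\item Consider a derivation of depth $O(\ell)$, whose lines are inequalities named by strings of $O(\ell)$ bits. Suppose that
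each line is either a premise, or a linear combination of $O(1)$ earlier lines with coefficients in $\{1,1/q\}$, and that
this information is computable in logspace from its name. If the premises hold uniformly, so do all lines.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Let $d_i$ be the multiplier in the $i$th certificate, and $2^e$ the least common denominator of the~$c_i$. Put
$d=2^e\max_id_i$, and repeat the $i$th list $c_id/d_i$ times.

(ii): Unfold the derivation of a line into a tree. Its branches are described by $O(\ell)$ bits, and can be followed
in logspace. The line is the sum of the premises at the leaves, each multiplied by the product of the coefficients on
its branch, hence (i) applies.
\end{proof}

\subsection{Conditional cost}

\begin{Def}\label{def:H}
The \emph{cost} of a view~$Z$ is $H(Z)=\sum_C[C]$, where $C$ runs over the nonempty cells of~$Z$. For views $X$
and~$Z$, we put $H(X\mid Z)=H(X,Z)-H(Z)$.
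\end{Def}

Thus $H(Z)$ is the one-hot encoding of the value of~$Z$. It depends only on the linear span of~$Z$, and it is $0$ for the
empty view. The chain rule
\[H(X,Y\mid Z)=H(Y\mid Z)+H(X\mid Y,Z)\]
is an identity in~$M$.

\begin{Rem}\label{rem:pairs}
Given two inputs $x$ and~$x'$, consider the linear functional on~$M$ that maps $[E]$ to~$1/2$ if $E$ contains exactly one of
$g(x)$ and~$g(x')$, and to~$0$ otherwise. It is nonnegative on balances of moves. It maps $H(X\mid Z)$ to~$1$ if the two
computations agree on~$Z$ but differ on~$X$, and to~$0$ otherwise. The reader may thus think of $H(X\mid Z)$ as recording a
difference in~$X$ that $Z$ fails to detect. This is only a guide: each inequality we use has to be derived from moves.
\end{Rem}

\begin{Prop}\label{prop:calculus}
For all views $X,Y,Z$, and forms $a,b$:
\begin{enumerate}
\item $0\preceq H(X\mid Z)$.
\item $H(X\mid Y,Z)\preceq H(X\mid Z)$.
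\item $\sum_{t\in\F}H(a,b\mid Z,a+tb)\preceq H(a,b\mid Z)$.
\end{enumerate}
The certificates use only forms from the views in the statement, and the zero form.
\end{Prop}
\begin{proof}
By the chain rule, it suffices to prove (i) and~(ii) when $X$ is a single form~$a$. In~(ii), we can remove the forms of~$Y$
one by one, hence we may assume that $Y$ is a single form~$b$. In~(i), take $b=0$. Each of the three inequalities is a sum
of contributions of the nonempty cells of~$Z$, and we will certify the contribution of a cell~$C$ by $O(1)$ moves.

For $S\subseteq\F^2$, write $\langle S\rangle=[\{y\in C:(a(y),b(y))\in S\}]$. For disjoint $S,T\subseteq\F^2$, put
\[I(S:T)=I(T:S)=\langle S\rangle+\langle T\rangle-\langle S\cup T\rangle.\]
Then $I(S:T)$ is the balance of a move~(M2). For pairwise disjoint $R,S,T$,
\begin{multline*}
I(R:S\cup T)-I(R:S)-I(R:T)\\
=\langle R\cup S\rangle+\langle R\cup T\rangle+\langle S\cup T\rangle
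 -\langle R\cup S\cup T\rangle-\langle R\rangle-\langle S\rangle-\langle T\rangle
\end{multline*}
is the balance of a move~(M1). Consequently,
\begin{equation}\label{eq:super}
\sum_iI(S:T_i)\preceq I(S:T)\qquad\text{if the $T_i$ are pairwise disjoint subsets of~$T$.}
\end{equation}
Moreover, for pairwise disjoint sets $S_0,\dots,S_{r-1}$, we have the telescoping identity
\begin{equation}\label{eq:tele}
\sum_{i<r}\langle S_i\rangle-\Bigl\langle\bigcup_{i<r}S_i\Bigr\rangle=\sum_{i<r}I\Bigl(S_i:\bigcup_{k<i}S_k\Bigr).
\end{equation}

Order the set~$\F$ arbitrarily, and put $R_\xi=\{\xi\}\times\F$ and $R_{<\xi}=\bigcup_{\xi'<\xi}R_{\xi'}$. By~\eqref{eq:tele}, the
contribution of~$C$ to $H(a\mid Z)$ is $\sum_\xi I(R_\xi:R_{<\xi})$, which proves~(i). Applying~\eqref{eq:super} first to one
argument, and then to the other, we get
\[I(R_\xi:R_{<\xi})\succeq\sum_\eta I\bigl(\{(\xi,\eta)\}:R_{<\xi}\bigr)
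  \succeq\sum_\eta I\bigl(\{(\xi,\eta)\}:\{(\xi',\eta):\xi'<\xi\}\bigr).\]
By~\eqref{eq:tele}, the sum of the last expression over~$\xi$ is the contribution of~$C$ to $H(a\mid b,Z)$. This proves~(ii).

For~(iii), order the set~$\F^2$ arbitrarily, and let $T_p$ be the set of points preceding~$p$. Let $\Lambda_t(p)$ be the line
through~$p$ on which $(\xi,\eta)\mapsto\xi+t\eta$ is constant. For distinct~$t$, these lines meet only in $p\notin T_p$, hence
\eqref{eq:super} gives
\[\sum_{t\in\F}I\bigl(\{p\}:T_p\cap\Lambda_t(p)\bigr)\preceq I\bigl(\{p\}:T_p\bigr).\]
Now sum over~$p$. By~\eqref{eq:tele}, the right-hand side becomes the contribution of~$C$ to $H(a,b\mid Z)$. By~\eqref{eq:tele}
applied within each line, the terms on the left with a given~$t$ add up to its contribution to $H(a,b\mid Z,a+tb)$.
\end{proof}

\begin{Cor}\label{cor:calculus}
For all views $X,Y,Z$:
\begin{align}
H(X\mid Z)&\preceq H(Y\mid Z)\qquad\text{if $X$ lies in the span of $Y,Z$,}\label{eq:mono}\\
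H(X,Y\mid Z)&\preceq H(X\mid Z)+H(Y\mid Z),\label{eq:subadd}\\
H(X\mid Z)&\preceq H(X\mid Y)+H(Y\mid Z).\label{eq:triangle}
\end{align}
\end{Cor}
\begin{proof}
In~\eqref{eq:mono}, the difference of the two sides is $H(Y\mid X,Z)$. For the rest, we have
$H(X\mid Z)\preceq H(X,Y\mid Z)=H(X\mid Y,Z)+H(Y\mid Z)$, and we may drop either $Y$ or~$Z$ from the condition in $H(X\mid Y,Z)$.
\end{proof}

\section{The hash family}\label{sec:hash}

Proposition~\ref{prop:calculus}~(iii) says that compressing two forms $a,b$ to $a+tb$, for a random~$t$, misses a
difference with probability~$1/q$. Doing this along a binary tree, with a new~$t$ for each level, compresses $s$ forms to
one, as in~\cite{wc}. For a polynomially small error we would need a field of polynomial size, and the family would then have
$s^{\Theta(\log s)}$ members.

We keep the field constant, and let each node of the tree produce a stream of $O(\ell)$ forms. Whatever a node has not
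output stays on a stack, where a missed difference tends to rise to the top, and gets further chances to be output.
(The stack plays a role similar to that of a tree code~\cite{schulman}.) A node needs randomness independent of the forms
it has received \emph{so far}. It can therefore reuse the random string of its children, provided it reads one position
ahead of them.

\begin{Def}\label{def:hash}
Let $K=4\ell$. A \emph{seed} is a sequence of elements $t_{r,e}\in\F$, where $r<\ell+K$ and $e<3$; there are $s^{75}$ seeds.
Fix a seed, and an integer $j\le s$. To each node of the complete binary tree with leaves $0,\dots,s-1$, we assign a
\emph{stream} of forms $u=(u_0,\dots,u_{K-1})$.

The stream of a leaf $i<j$ is $(y_i,0,\dots,0)$, and the streams of the other leaves are zero. A node of height $h\ge1$,
whose children have streams $a$ and~$b$, maintains a stack of forms $W=(z_0,z_1,\dots)$ with top~$z_0$, initially empty.
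Entries beyond the bottom of the stack are read as~$0$. The operation $\mix(t)$ replaces $z_{2i}$ with $z_{2i}+tz_{2i+1}$ for
all~$i$, leaving the entries in odd positions unchanged. For $k=0,\dots,K-1$, the node performs \emph{step}~$k$:
\[\text{push $a_k$;}\quad\mix(t_{h+k,0});\quad\text{push $b_k$;}\quad\mix(t_{h+k,1});\quad
  \text{pop;}\quad\mix(t_{h+k,2}).\]
The form popped in step~$k$ is~$u_k$. The stream of the root is denoted~$V_j$.
\end{Def}

\begin{Lem}\label{lem:hash-basic}
\leavevmode
\begin{enumerate}
\item At any moment, the list $U$ of forms popped by a node, together with its stack~$W$, spans the same space as the forms
it has pushed.
\item Just before an operation $\mix(t_{r,e})$, the lists $U$ and~$W$ do not depend on~$t_{r,e}$.
\item All the forms lie in the span of $y_{<j}$, and for $j<s$, $V_{j+1}$ lies in the span of $V_j,y_j$.
\item All the forms can be computed in logspace from $j$ and the seed.
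\end{enumerate}
\end{Lem}
\begin{proof}
(i) holds because $\mix(t)$ is invertible.

(ii): By induction on~$h$, everything a node of height~$h$ does up to the end of step~$k$ depends only on the $t_{r,e}$ with
$r\le h+k$. Thus $a_k$, $b_k$, and the lists $U,W$ before step~$k$ depend only on the $t_{r,e}$ with $r<h+k$, and step~$k$ uses each
of the three elements $t_{h+k,e}$ once.

(iii): Every form is a linear combination of the forms in the leaves, with coefficients determined by the seed alone.

(iv): To compute the coefficients of~$y_i$, run the construction on field elements along the path from the leaf~$i$ to
the root. The streams off this path contribute zero, so we only need to store $O(K)$ field elements.
\end{proof}

We write $\aH(X\mid Z)$ for the average of $H(X\mid Z)$ over all seeds, where $X$ and~$Z$ may depend on the seed. By
Lemma~\ref{lem:combine}~(i), the inequalities of Section~\ref{sec:calculus} can be averaged. Put
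\[N_j=\sum_{i<j}H(y_i).\]
For the rest of this section, $j$ is fixed, and $N=N_j$.

\begin{Def}\label{def:bounded}
Consider a node at a given moment of its run, with popped forms~$U$ and stack $W=(z_0,z_1,\dots)$. For $m\ge0$, let
\[D_m=\aH(W\mid U,z_{<m}).\]
For a dyadic rational $\lambda\ge0$, we call this state \emph{$\lambda$-bounded} if $D_m\preceq q^{-\lceil m/2\rceil}\lambda N$
for all~$m$, and \emph{weakly $\lambda$-bounded} if $D_m\preceq q^{-\lfloor m/2\rfloor}\lambda N$ for all~$m$.
\end{Def}

The stack never has more than $K+1$ entries, and $D_m=0$ once $m$ reaches its size. Thus only $O(\ell)$ values of~$m$
need to be considered.

\begin{Lem}\label{lem:stack}
\leavevmode
\begin{enumerate}
\item If a state is $\lambda$-bounded, and $\aH(c\mid U,W)\preceq\nu N$, then pushing~$c$ gives a weakly $(\lambda+\nu)$-bounded
state.
\item If a state is $\lambda$-bounded, then popping gives a weakly $(\lambda/q)$-bounded state.
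\item If a state is weakly $\lambda$-bounded, then mixing gives a $2\lambda$-bounded state.
\end{enumerate}
Here the operations are those of Definition~\ref{def:hash}, and $\lambda,\nu$ have $O(\ell)$ binary digits. Each inequality in a
conclusion is a combination of at most two of the assumed inequalities, with coefficients in $\{1,1/q\}$, and of an
inequality that holds without assumptions.
\end{Lem}
\begin{proof}
Let $D'_m$ refer to the new state, and $U$, $W$, $z_i$ to the old one.

(i): The chain rule gives $D'_0=D_0+\aH(c\mid U,W)$. For $m\ge1$, we have
\[D'_m=\aH(W\mid U,c,z_{<m-1})\preceq D_{m-1}\]
by Proposition~\ref{prop:calculus}~(ii), and $\lceil(m-1)/2\rceil=\lfloor m/2\rfloor$.

(ii): We have $D'_m=D_{m+1}$, and $\lceil(m+1)/2\rceil=\lfloor m/2\rfloor+1$.

(iii): Mixing preserves the span of the whole stack, and the span of its top $2i$ entries, hence $D'_{2i}=D_{2i}$. For
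$m=2i+1$, put $Z=(U,z_{<2i})$, and let $t$ be the element of the seed being used. By the chain rule,
\[D'_{2i+1}=\aH(W\mid Z,z_{2i}+tz_{2i+1})=\aH(z_{2i},z_{2i+1}\mid Z,z_{2i}+tz_{2i+1})+D_{2i+2}.\]
By Lemma~\ref{lem:hash-basic}~(ii), $Z$, $z_{2i}$, and~$z_{2i+1}$ do not depend on~$t$. We may thus apply
Proposition~\ref{prop:calculus}~(iii) for each value of the rest of the seed. Together with~\eqref{eq:mono}, this gives
\[D'_{2i+1}\preceq q^{-1}\aH(z_{2i},z_{2i+1}\mid Z)+D_{2i+2}\preceq q^{-1}D_{2i}+D_{2i+2}\preceq2q^{-i-1}\lambda N.\qedhere\]
\end{proof}

\begin{Thm}\label{thm:hash}
For all $i<j\le s$, we have $\aH(y_i\mid V_j)\preceq s^{-2}N_j$.
\end{Thm}
\begin{proof}
We show by induction on~$h$ that the stream $u$ of every node of height~$h$ satisfies
\begin{equation}\label{eq:stream}
\aH(u_k\mid u_{<k})\preceq4^h2^{-k}N,\qquad k<K.
\end{equation}
For a leaf, the left-hand side is either~$0$, or one of the summands of~$N$ with $k=0$.

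Consider a node of height $h\ge1$ whose children have streams $a$ and~$b$, and put $\lambda_k=4^{h-1}2^{-k}$. When $a_k$ is
about to be pushed, $a_{<k}$ lies in the span of $U,W$. Proposition~\ref{prop:calculus}~(ii) and the induction hypothesis
give
\begin{equation}\label{eq:fresh}
\aH(a_k\mid U,W)\preceq\aH(a_k\mid a_{<k})\preceq\lambda_kN,
\end{equation}
and likewise for~$b_k$.

We claim that after $k$ steps, the state is $2\lambda_k$-bounded, for each $k\le K$. This is clear for $k=0$, when the
stack is empty. If it holds for $k<K$, then Lemma~\ref{lem:stack} and~\eqref{eq:fresh} give the following bounds after the
six operations of step~$k$:
\[\begin{array}{c|cccccc}
\text{operation}&\text{push }a_k&\mix&\text{push }b_k&\mix&\text{pop}&\mix\\\hline
\text{weakly bounded}&3\lambda_k&&7\lambda_k&&14\lambda_k/q\\
\text{bounded}&&6\lambda_k&&14\lambda_k&&28\lambda_k/q
\end{array}\]
Since $q=32$, the last bound is at most $\lambda_k=2\lambda_{k+1}$, which proves the claim.

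Let $W$ be the stack before step~$k$. The form $u_k$ lies in the span of $W,a_k,b_k$. Thus \eqref{eq:mono}, the chain rule,
the claim, and~\eqref{eq:fresh} imply
\[\aH(u_k\mid u_{<k})\preceq\aH(W\mid u_{<k})+\aH(a_k\mid u_{<k},W)+\aH(b_k\mid u_{<k},W,a_k)\preceq4\lambda_kN.\]
This is~\eqref{eq:stream}. After all $K$ steps, Lemma~\ref{lem:hash-basic}~(i) and the claim give
\begin{equation}\label{eq:recover}
\aH(a,b\mid u)=D_0\preceq2\cdot4^{h-1}2^{-K}N.
\end{equation}

We must check that this induction yields logspace certificates. Each of its lines is named by a node, $k$, a position
within the step, and~$m$. A line belonging to height~$h$ and step~$k$ follows, by a derivation of constant size and with
coefficients in $\{1,1/q\}$, from lines belonging to $(h,k-1)$ and $(h-1,k)$, and from premises supplied directly by
Section~\ref{sec:calculus}. The whole derivation therefore has depth $O(\ell+K)=O(\ell)$, and Lemma~\ref{lem:combine}~(ii)
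applies.

Finally, let $u^0,\dots,u^\ell=V_j$ be the streams on the path from the leaf~$i$ to the root. The view~$u^0$ has the same span as~$y_i$. Using
\eqref{eq:triangle}, \eqref{eq:mono}, and~\eqref{eq:recover}, we obtain
\[\aH(y_i\mid V_j)\preceq\sum_{h=1}^\ell\aH(u^{h-1}\mid u^h)\preceq2^{1-K}\sum_{h=1}^\ell4^{h-1}N
  \preceq2^{-K}4^\ell N=s^{-2}N.\qedhere\]
\end{proof}

\section{Simulation of circuits}\label{sec:simulation}

\subsection{The cost of a node}

So far, we have not used the gates of~$\Gamma$. They enter through moves~(M3) in the next proof.

\begin{Thm}\label{thm:cost}
For $n\le j<s$, we have
\[[\{y:y_j=1\}]\preceq s^2N_n,\]
with a certificate whose forms involve only $y_0,\dots,y_j$.
\end{Thm}
\begin{proof}
Put $P_j=\aH(V_j)$. Fix $n\le j<s$ and a seed, and let $C$ be a nonempty cell of the view $(V_j,y_{j'},y_{j''})$, on which
$y_{j'}=\xi$ and $y_{j''}=\eta$. The event $C\cap\{y:y_j=1+\xi\eta\}$ has the same preimage under~$g$ as~$C$. For all other
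$\zeta\in\F$, the event $C\cap\{y:y_j=\zeta\}$ has the same preimage as~$\nul$. Thus moves~(M3) certify the middle inequality in
\begin{align*}
H(V_j,y_j)&\preceq H(V_j,y_{j'},y_{j''},y_j)\\
&\preceq H(V_j,y_{j'},y_{j''})\\
&\preceq H(V_j)+H(y_{j'}\mid V_j)+H(y_{j''}\mid V_j),
\end{align*}
and the other two follow from Corollary~\ref{cor:calculus}. Average over seeds, and apply Theorem~\ref{thm:hash}. Since both
$V_{j+1}$ and~$y_j$ lie in the span of $V_j,y_j$, we obtain
\begin{equation}\label{eq:step}
P_{j+1}\preceq P_j+2s^{-2}N_j,\qquad H(y_j)\preceq P_j+2s^{-2}N_j.
\end{equation}

For $n\le j\le s$, define
\[\Phi_j=\binom{s-j+1}2P_j+(s-j+1)N_j.\]
If $j<s$, and $r=s-j$, then $1\le r\le s-1$, and \eqref{eq:step} gives
\begin{align*}
\Phi_{j+1}&=\binom r2P_{j+1}+rH(y_j)+rN_j\\
&\preceq\binom{r+1}2\bigl(P_j+2s^{-2}N_j\bigr)+rN_j\preceq\Phi_j,
\end{align*}
as $r(r+1)\le s^2$. Each of these inequalities is certified independently of the others, so
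Lemma~\ref{lem:combine}~(i) allows us to add them up. Moreover, $P_n\preceq N_n$ by \eqref{eq:mono}
and~\eqref{eq:subadd}. Thus
\[[\{y:y_j=1\}]\preceq\Phi_{j+1}\preceq\Phi_j\preceq\dots\preceq\Phi_n\preceq\binom{s-n+2}2N_n\preceq s^2N_n,\]
where the first inequality only discards wires. By Lemma~\ref{lem:hash-basic}~(iii), no coordinate beyond~$y_j$ occurs in
the certificate of this chain.
\end{proof}

\subsection{Supplying the catalysts}

As in Example~\ref{exm:catalyst}, a certificate can be executed only if we already have the wires that cancel out, and
these depend on the computation we are trying to simulate. We compute them in the order of the nodes. Once the
catalysts of a node are available, they remain so, and their costs add up rather than multiply.

\begin{Thm}\label{thm:main}
Given a Boolean circuit~$\Gamma$, we can construct in logarithmic space a fanout-free circuit over~$G$ that computes the same
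function. In particular, its size is polynomial in the size of~$\Gamma$.
\end{Thm}
\begin{proof}
For $n\le j<s$, take the certificate from Theorem~\ref{thm:cost}, with multiplier~$d_j$. Let $L_j$ and~$R_j$ be the sums
of the left-hand and right-hand sides of its moves, respectively. Then
\begin{equation}\label{eq:multiset}
R_j+d_js^2N_n=L_j+d_j[\{y:y_j=1\}].
\end{equation}
All four terms are nonnegative integer combinations of basis elements of~$M$, so \eqref{eq:multiset} is an equality of
multisets of events. These multisets have polynomial size.

We define a fanout-free subcircuit~$\Delta_j$, which receives a bundle of wires carrying the events of~$L_j$, one
wire for each occurrence. It executes all the moves side by side, obtaining wires that carry~$R_j$. It also creates wires
carrying $d_js^2N_n$ from new sources. This is possible because for $i<n$, the cell $\{y:y_i=\xi\}$ is carried by $x_i$,
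$\neg x_i$, or the constant~$0$, according as $\xi=1$, $\xi=0$, or neither. By~\eqref{eq:multiset}, the resulting wires can be
regrouped into a bundle carrying~$L_j$, and $d_j\ge1$ wires with value~$g_j(x)$. Thus, once we have a bundle carrying~$L_j$,
each additional copy of~$\Delta_j$ yields a new wire with value~$g_j(x)$, and restores the bundle.

We build the circuit in stages $j=n,\dots,s-1$. At the beginning of stage~$j$, we hold a bundle carrying~$L_i$ for each
$n\le i<j$. For each occurrence of an event in~$L_j$, take the formula from Lemma~\ref{lem:events}~(ii), and replace $g_j$ in it
with $\neg(g_{j'}\land g_{j''})$. Every nonconstant leaf is now labelled by some $g_i$ with $i<j$. If $i<n$, we feed the leaf from a new
source~$x_i$. Otherwise, we append one copy of~$\Delta_i$ to the current bundle carrying~$L_i$, and use the wire it yields. We
then evaluate the formulas as in Example~\ref{exm:G}. This gives a bundle carrying~$L_j$, and we still hold all the earlier
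bundles. After the last stage, we obtain the value of the output node of~$\Gamma$ in the same way as the value of a leaf.

Each stage consists of polynomially many formulas of polynomial size, and of at most one copy of some~$\Delta_i$ per leaf. No $\Delta_i$
calls any other subcircuit, hence the total size is polynomial.

The certificates and the formulas are computable in logspace. To regroup the wires in~$\Delta_j$, we match the $r$th occurrence
of an event on one side of~\eqref{eq:multiset} with its $r$th occurrence on the other side, which is in logspace by
Lemma~\ref{lem:events}~(i). The bundle entering a copy of~$\Delta_i$ comes from the preceding copy of~$\Delta_i$, or from
stage~$i$ if there is none, and we find it by scanning the list of leaves. The construction is thus a composition of a
constant number of logspace transductions.
\end{proof}

\begin{Cor}\label{cor:complete}
$\CV(G)$ is $\cls P$-complete under logspace many-one reductions. In particular, the class of problems logspace reducible to
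it equals~$\cls P$, and contains~$\cls{NC}$.
\end{Cor}
\begin{proof}
The problem is clearly in~$\cls P$. The ordinary circuit value problem is $\cls P$-complete by Ladner~\cite{ladner}, and
we reduce it to $\CV(G)$ by applying Theorem~\ref{thm:main} and substituting the given input bits for the variables.
\end{proof}

\section{Other gates and networks}\label{sec:other}

The gate~$G$ is not a special choice: it is essentially the only smallest gate that separates the two ways of limiting fanout.

\begin{Thm}\label{thm:three}
Let $\Omega$ be a basis of adjacency-preserving gates with at most three inputs. Then either all gates in~$\Omega$ are
scatter-free, or $\CV(\Omega)$ is $\cls P$-complete.
\end{Thm}
\begin{proof}
Suppose that a restriction~$f$ of a gate from~$\Omega$ has $k$ inputs, and more than $k$ nonconstant outputs. Each such
output defines a nonempty edge cut of the $k$-dimensional cube, which has at least $k$ edges. These cuts are pairwise
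disjoint, as $f$ is adjacency-preserving. The cube has $k2^{k-1}$ edges, hence $k<2^{k-1}$. It follows that $k=3$, and that
there are exactly four cuts, with three edges each.

A cut of size three in the $3$-dimensional cube separates one vertex from the rest. Each edge contains exactly one of the four vertices
so obtained, hence they are the vertices of even weight, or those of odd weight. Thus $f$ coincides with~$G$ up
to negating inputs and outputs, permuting outputs, and omitting constant outputs.

One of the four vertices is different from $000$ and~$111$. The corresponding output is not monotone, so we obtain
negation by fixing two inputs of~$f$. Consequently, $G$ can be built over~$\Omega$ with each input used once, and
Corollary~\ref{cor:complete} applies.
\end{proof}

A \emph{network} is defined like a fanout-free circuit with constant sources, except that cycles are allowed. The
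\emph{stability problem} asks whether its wires can be assigned values consistent with all gates and sources.

\begin{Cor}\label{cor:stability}
The stability problem for networks over~$G$ is $\cls P$-complete.
\end{Cor}
\begin{proof}
Stability of networks over any fixed adjacency-preserving basis is decidable in polynomial time by Feder~\cite{feder92,feder95}. Given an instance
of $\CV(G)$ with output wire~$v$, attach a cycle that imposes $w=\neg(w\lor v)$. The resulting network has a consistent
assignment iff $v=1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A gate that never increases Hamming distance can support all polynomial-time computation. Any evidence that comparator circuits
are weaker than general circuits must therefore use more than their inability to copy.

The remaining candidate from~\cite{ms} is scatter-freeness, and our argument does not extend to it as it stands. For any set of
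inputs, a scatter-free gate cannot increase the number of wires that are nonconstant on this set. A move~(M1)
increases it from three to four, if the set has a point in each of $A$, $B$, $C$, and one outside their union. Parts
(ii) and~(iii) of Proposition~\ref{prop:calculus} depend on this move.

\begin{Prob}
Is there a scatter-free basis whose circuit value problem is $\cls P$-complete?
\end{Prob}

\end{document}
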